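\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{mathtools}
\usepackage{dsfont}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\un}{\mathds{1}}
\newcommand{\Kn}{\mathrm{K}(n)}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}_{n+1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cr}[Th]{Corollary}
\newtheorem*{Th-intro}{Theorem}
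\newtheorem*{Cr-intro}{Corollary}
\theoremstyle{remark}
\newtheorem{Rk}[Th]{Remark}

\title{Invertible Morava motives via symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lavrenov and Sechin proved that, in characteristic $0$, there is exactly one natural embedding of
$\KM(-)/2$ into the Picard group of $\Kn$-motives. We give a short proof of their theorem.
The invertible motive of a Pfister form is determined by the fields over which it becomes trivial,
and this reduces the defining relations of Milnor K-theory to Witt cancellation.
The construction of the map and its uniqueness are independent of the Milnor conjectures.
\end{abstract}

\maketitle

Milnor defined the K-groups of a field by generators and relations.
To map them to the graded Witt ring, he sent a symbol to a Pfister form and checked the relations~\cite{Milnor}.
Later Rost attached a motive to each Pfister form~\cite{Rost}.
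In this paper we show that Milnor's procedure works for these motives as well,
once Chow groups are replaced by Morava K-theory.

\section*{Introduction}

Fix $n\ge 1$, and let $\Kn$ be the $n$-th algebraic Morava K-theory at the prime $2$.
For a field $F$ of characteristic $0$, let $\CM_{\Kn}(F)$ be the category of $\Kn$-motives over $F$.
The isomorphism classes of its $\otimes$-invertible objects form the group $\Pic(\CM_{\Kn}(F))$.

\subsection*{Overview of the results.}

Our aim is a simpler proof of the main theorem of Lavrenov and Sechin~\cite[Th.~6.1]{LS}.

\begin{Th-intro}[Theorem~\ref{th:main}]
On the category of extensions of a field $k$ of characteristic $0$, there is exactly one injective
morphism of functors with values in abelian groups
$$\KM(-)/2\longrightarrow \Pic\big(\CM_{\Kn}(-)\big),\qquad \alpha\mapsto L_\alpha .$$
For a symbol $\alpha$, the motive $L_\alpha$ is the complement of the unit motive $\un$
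in the $\Kn$-specialization of the Rost motive $R_\alpha$.
\end{Th-intro}

All the geometry in the proof goes into the following statement.

\begin{Cr-intro}[Corollary~\ref{cr:L_pi}]
For an $(n+1)$-fold Pfister form $\pi$ over $F$ there is an invertible motive $L(\pi)$, unique up to isomorphism,
such that for all field extensions $E/F$
$$L(\pi)_E\cong\un\quad\Longleftrightarrow\quad \pi_E\text{ is hyperbolic}.$$
\end{Cr-intro}

It is proved on a single quadric $Q$, the norm quadric, which has dimension $2^n-1$.
In this dimension the class of $Q$ in the coefficient ring of $\Kn$ is a unit,
and $\Kn^0(Q)$ is spanned by $1$ and by zero-cycles.

Once the corollary is known, an identity between the motives $L(\pi)$ can be checked by comparing splitting fields.
In this way the multilinearity of $(a_0,\ldots,a_n)\mapsto L(\pf{a_0,\ldots,a_n})$ follows from Witt cancellation,
and the Steinberg relation is immediate.

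\subsection*{Relation to other work.}

The only earlier proof that we know of is the one in~\cite{LS}.
There, $\alpha$ is lifted to a form $q\in I^{n+1}(F)$ by means of the Milnor conjecture,
and $L_\alpha$ is obtained by descent along the generic splitting tower of $q$.
The descent rests on a theory of universally surjective field extensions [loc.\ cit., Sec.~2--3]
and on Rost nilpotence for projective homogeneous varieties~\cite{GV}.
Additivity and uniqueness rest on an isomorphism theorem [loc.\ cit., Th.~5.13],
which is proved with motives over a base and outer projectors.
These tools have many further applications in~\cite{LS}, but none of them is needed below,
and no result of~\cite{LS} is used in our proofs.

Several of our steps have predecessors.
The splitting of $\un$ off the Rost motive and Proposition~\ref{prop:rost}\,(1) are due to
Sechin and Semenov~\cite[Prop.~6.2]{SechSem}, see also~\cite{PetSem}.
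We derive them from Springer's theorem instead of a computation of the cobordism of the Rost motive.
Lemma~\ref{lm:vanishing} is a special case of~\cite[Prop.~3.9]{LS}. Its proof is Rost's nilpotence
argument~\cite{Rost, Brosnan, GV}, which becomes very short for an idempotent.
Lemma~\ref{lm:summand} and Proposition~\ref{prop:rost}\,(3) are special cases of~\cite[Th.~5.18, Prop.~6.4]{LS},
for which we give direct proofs.
We also owe two ideas to~\cite{LS}: to descend from $F(Q)$ to $F$ using that the class of $Q$ is a unit,
and to deduce additivity and uniqueness from the kernel of base change on Picard groups.
Our contribution is the observation that only symbols and only invertible motives have to be treated,
together with the short arguments that this allows.

Besides basic facts on algebraic cobordism and quadratic forms, we quote three theorems, all of which are used in~\cite{LS} too.
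Two of them, due to Rost and to Vishik--Yagita, are needed already to state the last sentence of the theorem.
The third, due to Orlov--Vishik--Voevodsky, enters only in the proof of injectivity, in the same way as in~\cite{LS}.
Remark~\ref{rk:ovv} shows that it is in turn a quick consequence of injectivity.

\subsection*{Structure of the paper.}

Section~\ref{sec:prelim} states the results that we quote.
Section~\ref{sec:quadric} constructs the motives $L(\pi)$.
Section~\ref{sec:milnor} checks the relations and proves the theorem.

\section{Preliminaries}\label{sec:prelim}

All fields have characteristic $0$, all varieties are quasi-projective, and $F$ denotes the base field.
Throughout the paper
$$d:=2^n-1.$$

\subsection{Pfister forms and symbols}

The group $\KM(F)/2$ is the quotient of $(F^\times)^{\otimes(n+1)}$ by the subgroup generated by the tensors
$a_0\otimes\dots\otimes a_n$ in which $a_0$ is a square or $a_i+a_{i+1}=1$ for some $i$.
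The class of a tensor $a_0\otimes\dots\otimes a_n$ is the {\sl symbol} $\{a_0,\ldots,a_n\}$.

With $a_0,\ldots,a_n\in F^\times$ one associates the Pfister form
$\pi=\pf{a_0,\ldots,a_n}=\bigotimes_i\langle 1,-a_i\rangle$ and the {\sl norm quadric} $Q$.
The latter is the $d$-dimensional projective quadric of the subform
$\pf{a_0,\ldots,a_{n-1}}\perp\langle -a_n\rangle$ of $\pi$.
We use the following classical facts.

\begin{itemize}
\item[(P1)] An isotropic Pfister form is hyperbolic~\cite[Ch.~X, Th.~1.7]{Lam}.
Since the subform above has dimension greater than $\frac12\dim\pi$, it follows that
$Q(E)\ne\emptyset$ if and only if $\pi_E$ is hyperbolic.

\item[(P2)] Two $(n+1)$-fold Pfister forms that are hyperbolic over the same extensions of $F$ are isometric.
Indeed, if $\pi$, $\pi'$ are anisotropic and $\pi'_{F(\pi)}$ is hyperbolic, then $\pi$ is a subform of $\pi'$
by the subform theorem~\cite[Th.~22.5]{EKM}, as both forms represent $1$.

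\item[(P3)] The symbol $\{a_0,\ldots,a_n\}$ is zero in $\KM(F)/2$ if and only if $\pi$ is hyperbolic
(Elman--Lam~\cite[Sec.~3]{EL}).
\end{itemize}

The next result will be used only for injectivity.

\begin{Th}[{Orlov--Vishik--Voevodsky, \cite[Th.~2.10]{OVV}}]\label{th:ovv}
Every non-zero element of $\KM(F)/2$ becomes a non-zero symbol over some field extension of $F$.
\end{Th}

\subsection{Algebraic Morava K-theory}

Let $\Omega^*$ be the algebraic cobordism of Levine--Morel~\cite{LM}.
The oriented cohomology theory $\Kn^*$ is $\Omega^*\otimes_{\LL}\Ft[v^{\pm1}]$, where $v=v_n$ has degree $-d$.
Its formal group law is graded and has height $n$, so that
\begin{equation}\label{eq:2-series}
[2](t)\equiv v\,t^{2^n}\mod t^{2^n+1}.
\end{equation}
Nothing else about this law will matter.
We write $\deg$ for the push-forward from a smooth projective variety to the point.
The following properties are inherited from $\Omega^*$; here $X$ and $Y$ are smooth varieties.

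\begin{itemize}
\item[(K1)] One has $\Kn^*(\Spec F)=\Ft[v^{\pm1}]$. For any field extension $E/F$ there are
$\Ft[v^{\pm1}]$-linear base change maps $x\mapsto x_E$, which commute with products, pullbacks and
push-forwards~\cite[Th.~1.2.6, 1.2.7]{LM}.

\item[(K2)] Restriction to an open subset $U\subset X$ is surjective. If $Z=X\setminus U$ is smooth, then the sequence
$\Kn^*(Z)\to\Kn^*(X)\to\Kn^*(U)$ is exact~\cite[Th.~3.2.7]{LM}.

\item[(K3)] Let $X$ be irreducible, $K=F(X)$, and let $\eta\in X(K)$ be the generic point.
Restriction to the generic fibre, $x\mapsto(\eta\times\id)^*(x_K)$, induces an isomorphism
$\colim_U\Kn^*(U\times Y)\cong\Kn^*(Y_K)$, where $U$ runs over the dense open subsets of $X$~\cite[Sec.~2]{GV}.

\item[(K4)] Let $X$ be irreducible. The $\Ft[v^{\pm1}]$-module $\Kn^*(X)$ is generated by $1$ and by the images of
the groups $\Omega^c(X)$ with $0<c\le\dim X$. Moreover, $\Omega^{\dim X}(X)=\CH_0(X)$, and $\Omega^c(X)=0$ for
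$c>\dim X$~\cite[Th.~1.2.14, 1.2.19]{LM}.
\end{itemize}

\subsection{Motives}

Unless stated otherwise, a motive is an object of $\CM_{\Kn}(F)$.
This is an idempotent complete rigid tensor category, constructed as in~\cite{Manin},
and base change is a tensor functor.
The motive $\M(X)$ of a smooth projective variety is covariant in $X$, and
$$\Hom(\M(X),\M(Y))=\Kn^{\dim Y}(X\times Y)$$
for equidimensional $Y$. In particular, $u\in\Kn^0(Y)$ and $w\in\Kn^{\dim Y}(Y)$ are morphisms
$\M(Y)\to\un$ and $\un\to\M(Y)$, and $u\circ w=\deg(uw)$.

The element $v$ gives an isomorphism $\un(d)\cong\un$, and $\M(Y)(i)$ is a summand of $\M(Y\times\PP^r)$ for $0\le i\le r$.
Hence every motive is a summand of $\M(Y)$ for some equidimensional $Y$.

\begin{Lm}\label{lm:exchange}
An invertible motive $N$ is indecomposable. If it is a summand of $M_1\oplus M_2$, then it is a summand of $M_1$ or of $M_2$.
\end{Lm}
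\begin{proof}
We have $\End(N)\cong\End(\un)=\Ft$, which gives the first claim.
For the second, write $\id_N=f_1+f_2$ with $f_i$ factoring through $M_i$. One of the $f_i\in\Ft$ equals $1$.
\end{proof}

\subsection{Rost motives}

\begin{Th}[{Rost, \cite{Rost}; see \cite[Th.~4.3]{Voe}}]
Let $Q$ be the norm quadric of $a_0,\ldots,a_n$, and let $\alpha=\{a_0,\ldots,a_n\}$.
The Chow motive of $Q$ has a summand $R_\alpha$, the Rost motive, such that
$(R_\alpha)_E\cong\un\oplus\un(d)$ for every $E/F$ with $Q(E)\neq\emptyset$.
\end{Th}

\begin{Th}[{Vishik--Yagita, \cite[Cor.~2.8]{VY}}]
The canonical functor from $\Omega$-motives to Chow motives is bijective on isomorphism classes of objects.
\end{Th}

The {\sl $\Kn$-specialization} of a Chow motive is the image in $\CM_{\Kn}(F)$ of its lift to $\Omega$-motives.
As the lift is unique, specialization respects direct sums, base change, Tate motives and motives of varieties.
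Therefore the specialization $R$ of $R_\alpha$ satisfies
\begin{equation}\label{eq:rost}
\M(Q)\cong R\oplus C\ \text{ for some motive }C,\qquad R_E\cong\un\oplus\un\ \text{ whenever }Q(E)\ne\emptyset .
\end{equation}
These are the only properties of the Rost motive that we use.

\section{Invertible motives and quadrics of dimension $2^n-1$}\label{sec:quadric}

In this section $Q$ is a smooth projective quadric of dimension $d$ over $F$.
We put $K=F(Q)$ and denote by $\eta\in Q(K)$ the generic point.
After describing the ring $\Kn^0(Q)$, we prove two descent lemmas.
For a norm quadric, the first one will show that the complement of $\un$ in the Rost motive is invertible.
The second one will show that no other non-trivial invertible motive becomes trivial over $K$.

\subsection{Classes of degree zero}

\begin{Lm}\label{lm:degree_zero}\
\begin{enumerate}
\item One has $\deg(1_Q)=v$.
\item If $u\in\Kn^0(Q)$ and $\eta^*(u_K)=1$, then $u^2=1$.
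\item Let $E/F$ be algebraically closed. Then $\dim_{\Ft}\Kn^0(Q_E)\le 2$.
If $Q(F)=\emptyset$, then the image of $\Kn^0(Q)\to\Kn^0(Q_E)$ is spanned by $1$.
\end{enumerate}
\end{Lm}
\begin{proof}
(1) Let $h$ be the class of a hyperplane in $\PP^{2^n}$. By~\eqref{eq:2-series}, the class of $Q$ in $\PP^{2^n}$
is $[2](h)=v\,h^{2^n}$, and $h^{2^n}$ is the class of a rational point.

(2) The only multiple of $d$ in the range $0<c\le d$ is $d$ itself. So, by (K4), every element of $\Kn^0(Q)$ has the form
$$u=\varepsilon+vz,$$
where $\varepsilon\in\Ft$ and $z$ is the class of a zero-cycle.
The elements $z^2$ and $\eta^*(z_K)$ come from the zero groups $\Omega^{2d}(Q)$ and $\Omega^d(\Spec K)$.
Thus $u^2=\varepsilon$ and $\eta^*(u_K)=\varepsilon$.

(3) Zero-cycles on $Q_E$ are classified by their degree. Hence, by the same description, $\Kn^0(Q_E)$ is spanned by $1$ and $v\,[\mathrm{pt}]$.
If $Q(F)=\emptyset$, then every zero-cycle $z$ on $Q$ has even degree by Springer's theorem~\cite[Cor.~18.5]{EKM}, and so $z_E=0$.
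\end{proof}

\subsection{Descent from the quadric}

\begin{Lm}\label{lm:vanishing}
Let $N$ be a motive such that $N_E=0$ for every $E/F$ with $Q(E)\neq\emptyset$. Then $N=0$.
\end{Lm}
\begin{proof}
Let $N$ be the summand of $\M(Y)$ given by a projector $e$.
For a smooth variety $X$, let $H(X)$ be the image of the idempotent operator
$$x\mapsto e\circ x=(p_{13})_*\big(p_{12}^*(x)\cdot p_{23}^*(e)\big)$$
on $\Kn^*(X\times Y)$. This operator commutes with base change, and with pullbacks and push-forwards in $X$.
In particular, the sequence in (K2) is exact for $H$ as well.

We show by induction on $\dim X$ that $H(X)=0$ if $X$ admits a morphism to $Q$.
We may assume that $X$ is irreducible. Then $Q$ has an $F(X)$-point, so $e_{F(X)}=0$.
By (K3), any $x\in H(X)$ vanishes over a dense open subset $U\subset X$. Choose $U$ maximal with this property.
Suppose that $U\ne X$, and let $Z\neq\emptyset$ be the smooth locus of the reduced scheme $X\setminus U$.
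Then $U\cup Z$ is open in $X$, and the sequence
$$H(Z)\to H(U\cup Z)\to H(U)$$
is exact. By induction $H(Z)=0$, so $x$ vanishes over $U\cup Z$, contrary to the choice of $U$. Hence $x=0$.

Now take $X=Q\times Y$. The element $1_Q\times e$ lies in $H(X)$, so it is zero.
Its push-forward to $Y\times Y$ is $v\cdot e$ by Lemma~\ref{lm:degree_zero}\,(1). Therefore $e=0$.
\end{proof}

\begin{Lm}\label{lm:summand}
An invertible motive $N$ with $N_K\cong\un$ is a summand of $\M(Q)$.
\end{Lm}
\begin{proof}
View $\eta$ as a morphism $\un\to\M(Q_K)$. For every motive $M$ the map
$$\Hom(\M(Q),M)\to\Hom(\un,M_K),\qquad x\mapsto x_K\circ\eta,$$
is surjective. Indeed, for $M=\M(Y)$ this follows from (K2) and (K3), and the property passes to summands.
So we can choose $x\colon\M(Q)\to N$ and $y\colon\M(Q)\to N^{-1}$ such that $x_K\circ\eta$ and $y_K\circ\eta$ are isomorphisms.
Let $u\in\Kn^0(Q)$ be the composition
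$$\M(Q)\xrightarrow{\ \delta\ }\M(Q)\otimes\M(Q)\xrightarrow{\id\otimes y}\M(Q)\otimes N^{-1}
\xrightarrow{x\otimes\id}N\otimes N^{-1}\cong\un,$$
where $\delta$ is induced by the diagonal embedding.
Since $\delta_K\circ\eta=\eta\otimes\eta$, the element $\eta^*(u_K)=u_K\circ\eta$ is an automorphism of $\un$, that is, it equals $1$.

Put $w=v^{-1}u\in\Kn^d(Q)=\Hom(\un,\M(Q))$. By Lemma~\ref{lm:degree_zero}\,(1),\,(2),
$$u\circ w=v^{-1}\deg(u^2)=v^{-1}\deg(1_Q)=1.$$
Thus $\id_{\un}$ factors through $\M(Q)\otimes N^{-1}$. It remains to tensor with $N$.
\end{proof}

\subsection{The invertible motive of a Pfister form}

Now let $Q$ be the norm quadric of $\pi=\pf{a_0,\ldots,a_n}$, and let $R$, $C$ be as in~\eqref{eq:rost}.

\begin{Prop}\label{prop:rost}
There is a decomposition $R\cong\un\oplus L$. For any such decomposition:
\begin{enumerate}
\item for every $E/F$, one has $L_E\cong\un$ if and only if $\pi_E$ is hyperbolic;
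\item $L$ is invertible;
\item every invertible motive $N$ with $N_K\cong\un$ is isomorphic to $\un$ or to $L$.
\end{enumerate}
\end{Prop}
\begin{proof}
We first show that any $N$ as in (3) is a summand of $R$. Over an algebraic closure $\overline K$ of $K$ we have
$$\Kn^0(Q_{\overline K})\cong\Hom(R_{\overline K},\un)\oplus\Hom(C_{\overline K},\un).$$
The left-hand side has dimension at most $2$ by Lemma~\ref{lm:degree_zero}\,(3),
and the first term on the right has dimension $2$ by~\eqref{eq:rost}.
So $\Hom(C_{\overline K},\un)=0$, and $N$ is not a summand of $C$.
By Lemmas~\ref{lm:summand} and~\ref{lm:exchange}, it is a summand of $R$.
The case $N=\un$ gives a decomposition $R\cong\un\oplus L$.

(1) If $\pi_E$ is hyperbolic, then $\un\oplus L_E\cong\un\oplus\un$ by (P1) and~\eqref{eq:rost}.
Hence $L_E$ is the image of an idempotent $2\times2$ matrix of rank one over $\Ft$, and $L_E\cong\un$.
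Conversely, let $L_E\cong\un$. Then $\un\oplus\un$ is a summand of $\M(Q_E)$, so the image of
$\Kn^0(Q_E)\to\Kn^0(Q_{\overline E})$ has dimension at least $2$.
Lemma~\ref{lm:degree_zero}\,(3) gives $Q(E)\ne\emptyset$, and $\pi_E$ is hyperbolic by (P1).

(2) Let $L^\vee$ be the dual of $L$. The trace of $\id_L$ is the composition $\un\to L\otimes L^\vee\to\un$
of coevaluation and evaluation. It is an element of $\Ft$ that is preserved by base change, and it equals $1$ because $L_K\cong\un$.
Hence $L\otimes L^\vee\cong\un\oplus D$ for some motive $D$.
If $Q(E)\neq\emptyset$, then $(L\otimes L^\vee)_E\cong\un$ by (1), and so $D_E=0$.
By Lemma~\ref{lm:vanishing}, $D=0$.

(3) We have seen that $N$ is a summand of $\un\oplus L$. By Lemma~\ref{lm:exchange}, it is a summand of $\un$ or of $L$,
and both of these motives are indecomposable.
\end{proof}

\begin{Cr}\label{cr:L_pi}
For an $(n+1)$-fold Pfister form $\pi$ over $F$ there is an invertible motive $L(\pi)$, unique up to isomorphism,
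such that for all field extensions $E/F$
\begin{equation}\label{eq:splitting}
L(\pi)_E\cong\un\quad\Longleftrightarrow\quad \pi_E\text{ is hyperbolic}.
\end{equation}
Moreover, $L(\pi)_E\cong L(\pi_E)$, and $L(\pi)\cong L(\pi')$ if and only if $\pi\cong\pi'$.
\end{Cr}
\begin{proof}
The motive $L$ of Proposition~\ref{prop:rost} satisfies~\eqref{eq:splitting}.
Let $N$ be another invertible motive with this property. If $\pi$ is hyperbolic, then $N\cong\un\cong L$.
Otherwise $N\not\cong\un$ and $N_K\cong\un$, so $N\cong L$ by Proposition~\ref{prop:rost}\,(3).

The motive $L(\pi)_E$ has the property that characterizes $L(\pi_E)$.
The last claim follows from~\eqref{eq:splitting} and (P2).
\end{proof}

\section{Milnor K-theory modulo 2 in the Picard group}\label{sec:milnor}

In this section we pass from Pfister forms to arbitrary elements of Milnor K-theory.
No further geometry is needed.

\begin{Th}[{Lavrenov--Sechin, \cite[Th.~6.1]{LS}}]\label{th:main}
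Let $n\ge1$, and let $k$ be a field of characteristic $0$.
\begin{enumerate}
\item On the category of field extensions of $k$, there is exactly one injective morphism of functors with values in abelian groups
$$\KM(-)/2\longrightarrow \Pic\big(\CM_{\Kn}(-)\big),\qquad \alpha\mapsto L_\alpha .$$
\item For a symbol $\alpha$, the $\Kn$-specialization of the Rost motive $R_\alpha$ has $\un$ as a summand,
and every complement of this summand is isomorphic to $L_\alpha$.
\end{enumerate}
\end{Th}

\subsection{Construction, injectivity and uniqueness.}

\begin{proof}[Proof of Theorem~\ref{th:main}]
One identity is postponed to Proposition~\ref{prop:linear} below. Let $F$ be any extension of $k$.

{\bf Construction.}
Consider the map
$$(F^\times)^{n+1}\to\Pic\big(\CM_{\Kn}(F)\big),\qquad (a_0,\ldots,a_n)\mapsto L(\pf{a_0,\ldots,a_n}).$$
It is symmetric, and it is a homomorphism in the first variable by Proposition~\ref{prop:linear}.
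So it induces a homomorphism on $(F^\times)^{\otimes(n+1)}$.
If $a_0$ is a square or $a_i+a_{i+1}=1$, then the Pfister form has an isotropic subform
$\langle1,-a_0\rangle$ or $\langle 1,-a_i,-a_{i+1}\rangle$.
It is then hyperbolic by (P1), and its motive is $\un$ by~\eqref{eq:splitting}.
We obtain a homomorphism $\alpha\mapsto L_\alpha$ on $\KM(F)/2$ with
$$L_{\{a_0,\ldots,a_n\}}=L(\pf{a_0,\ldots,a_n}).$$
It commutes with base change, since it does so on symbols by Corollary~\ref{cr:L_pi}.
Claim (2) holds by Proposition~\ref{prop:rost} and the uniqueness in Corollary~\ref{cr:L_pi}.

{\bf Injectivity.}
Let $\alpha\ne0$. By Theorem~\ref{th:ovv}, $\alpha_E$ is a non-zero symbol for some $E/F$.
The corresponding Pfister form over $E$ is not hyperbolic by (P3). Hence $(L_\alpha)_E\not\cong\un$ by~\eqref{eq:splitting}.

{\bf Uniqueness.}
Let $\lambda$ be any injective morphism as in (1), and let $\alpha$ be a symbol over $F$ with Pfister form $\pi$.
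For every $E/F$, the motive $\lambda(\alpha)_E\cong\lambda(\alpha_E)$ is trivial if and only if $\alpha_E=0$.
By (P3), this means that $\lambda(\alpha)$ satisfies~\eqref{eq:splitting}.
Thus $\lambda(\alpha)\cong L(\pi)=L_\alpha$. Symbols generate $\KM(F)/2$, so the two morphisms coincide.
\end{proof}

By uniqueness, our motives $L_\alpha$ are isomorphic to those of~\cite{LS} for all $\alpha$.

\begin{Rk}\label{rk:ovv}
Conversely, the injectivity of $\alpha\mapsto L_\alpha$ implies Theorem~\ref{th:ovv}.
Write $\alpha\neq0$ as a sum of symbols $\alpha_1+\dots+\alpha_m$ with norm quadrics $Q_1,\ldots,Q_m$,
and put $F_0=F$, $F_i=F_{i-1}(Q_i)$. Since $\alpha_{F_m}=0$, there is an $i$ such that $\alpha$ is non-zero over
$E=F_{i-1}$ and zero over $E(Q_i)$.
By injectivity $(L_\alpha)_E\not\cong\un$, so $(L_\alpha)_E\cong(L_{\alpha_i})_E$ by Proposition~\ref{prop:rost}\,(3).
By injectivity again, $\alpha_E$ is the symbol $(\alpha_i)_E$.
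\end{Rk}

\subsection{Multilinearity.}

\begin{Prop}\label{prop:linear}
Let $\varphi$ be an $n$-fold Pfister form over $F$. For $a\in F^\times$ put $\pi_a=\pf{a}\otimes\varphi=\varphi\perp-a\varphi$.
Then, for all $a,b\in F^\times$,
$$L(\pi_{ab})\cong L(\pi_a)\otimes L(\pi_b).$$
\end{Prop}
\begin{proof}
Let $N=L(\pi_{ab})\otimes L(\pi_b)^{-1}$. For every $E/F$ we have
$$
N_E\cong\un
\ \Longleftrightarrow\ (\varphi\perp-ab\varphi)_E\cong(\varphi\perp-b\varphi)_E
\ \Longleftrightarrow\ a\varphi_E\cong\varphi_E
\ \Longleftrightarrow\ (\pi_a)_E\text{ is hyperbolic}.
$$
The first equivalence is the last sentence of Corollary~\ref{cr:L_pi}, and the other two follow from Witt cancellation.
So $N$ satisfies~\eqref{eq:splitting} for $\pi_a$, and therefore $N\cong L(\pi_a)$.
\end{proof}

\end{document}
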